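# An elementary approach to two notions of complexity of algebraic numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bugeaud and Evertse deduced from the Quantitative Subspace Theorem lower bounds for the block complexity and for the number of digit changes of an irrational algebraic number. We prove both bounds, in sharper form, without any theorem of Roth or Schmidt type. The only Diophantine tools are the box principle and Liouville's inequality.

## 1. Introduction

Fix an integer $b\ge2$ and an irrational algebraic number $\xi$ of degree $d$, with $0<\xi<1$ and $b$-ary expansion
$$\xi=\sum_{n\ge1}a_nb^{-n}.$$
A *block* is a finite word occurring in $a_1a_2\ldots$ We write $p(n)$ for the number of blocks of length $n$. A *digit change* is an index $k\ge1$ with $a_k\ne a_{k+1}$, and $\operatorname{nbdc}(n)$ counts the digit changes up to $n$.

The main theorem of Bugeaud and Evertse [5, Theorem 2.1] is that
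$$\limsup_{n\to\infty}\frac{p(n)}{n(\log n)^\eta}=+\infty\qquad\text{for every }\eta<1/11. \tag{1.1}$$
They also show [5, Theorem 3.1] that
$$\operatorname{nbdc}(n)\ge c_0\,\frac{(\log n)^{3/2}}{(\log\log n)^{1/2}(\log 6d)^{1/2}} \tag{1.2}$$
for $n$ beyond an effective bound, with an effective absolute constant $c_0>0$. Our purpose is to give short, self-contained proofs of (1.1) and (1.2).

The new ingredient is a way of differentiating the expansion. If the digits have low complexity, then $\xi$ is very close to a value $\Phi(B,\mathbf x)$, where $B$ is a large power of $b$, the point $\mathbf x$ is rational with few coordinates, and $\Phi$ is a Laurent polynomial with small coefficients. Because $\xi$ is algebraic, this relation can be differentiated as though $\mathbf x$ were a function of $B$ and $\xi$ a constant. Differentiation weights each term by its position, so two occurrences of one block receive different weights. Subtracting them gives a rational approximation, which Liouville's inequality allows us to exclude.

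Sections 2 and 3 contain the results and compare them with earlier work. Section 4 collects the tools, and Section 5 carries out the differentiation. The block complexity is treated in Sections 6 and 7, and the digit changes in Section 8. Section 9 discusses the method and its sources.

## 2. Block complexity

Ferenczi and Mauduit [9] derived $p(n)-n\to\infty$ from Ridout's theorem, and Adamczewski and Bugeaud [1] derived $p(n)/n\to\infty$ from the Subspace Theorem. The proof of (1.1) in [5] combines the Quantitative Subspace Theorem of Evertse and Schlickewei [8] with a quantitative Ridout theorem.

Recently Stephan [13] replaced $1/11$ by $1/4$, using the theorem of Evertse and Ferretti [7] and a more economical treatment of the exceptional subspaces. By extending the interval result of [7], he then reached $1/2$ [14]. All these arguments depend on Roth's method. We prove the following without it.

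**Theorem 2.1.** *There are effectively computable positive constants $c_1,m_0$, depending only on $\xi$ and $b$, such that for every integer $m\ge m_0$ some $n\in[m,m^2]$ satisfies*
$$p(n)\ge c_1\,n(\log n)^{1/6}.$$
*In particular, (1.1) holds for every $\eta<1/6$.*

## 3. Digit changes

The bound (1.2) rests on a two-dimensional Parametric Subspace Theorem, proved in the appendix of [5]. Much stronger bounds are known for special numbers, for example for $1/\sqrt3$ in base $2$ (Kaneko [11]). For arbitrary $\xi$ and $b$, our method gives the following improvement of (1.2).

**Theorem 3.1.** *For every $n$ exceeding an effectively computable bound depending only on $\xi$ and $b$,*
$$\operatorname{nbdc}(n)\ge\frac1{2500}\Big(\frac{\log n}{\log\log n}\Big)^2 .$$

## 4. Auxiliary results

Constants implied by $O$ and $\gg$ are effective and depend only on $\xi$ and $b$. We write $[\,\cdot\,]$ for the integer part and $\|\cdot\|$ for the distance to the nearest integer. The *length* $|\cdot|_1$ of a polynomial or vector is the sum of the absolute values of its coefficients.

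We use three classical facts, of which the first two are instances of the box principle.

* *Dirichlet's theorem.* Given reals $\alpha_1,\dots,\alpha_r$ and a positive integer $M$, there is an integer $\nu$ with $1\le\nu\le M^r$ and $\|\nu\alpha_i\|\le1/M$ for all $i$.
* *Siegel's lemma.* A system of at most $k$ homogeneous linear equations in $2k$ unknowns, with integer coefficients bounded in absolute value by $M\ge1$, has a non-zero integer solution with entries bounded by $2kM$.
* *Liouville's inequality.* For positive integers $\Lambda$ we have $\|\Lambda\xi\|\gg\Lambda^{-d}$.

For functions of $T$ and $\mathbf X=(X_1,\dots,X_s)$, where $s\ge1$, put
$$\nabla=\Big(T\frac{\partial}{\partial T},\frac{\partial}{\partial X_1},\dots,\frac{\partial}{\partial X_s}\Big).$$
Polynomial relations can be differentiated with respect to a transcendental number. The next lemma says that a sufficiently large number serves equally well. Its proof uses a deformation familiar in real algebraic geometry; see Jeronimo and Perrucci [10].

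**Lemma 4.1.** *There is an effective constant $C_0=C_0(d)$ with the following property. Let $G_1,\dots,G_{s+1}\in\mathbf Z[T,\mathbf X]$ have degree at most $d$ in $\mathbf X$, and let all $G_j$ and $T\,\partial G_j/\partial T$ have length at most $M$, where $M\ge2$. If $(B,\mathbf x)$ is a real common zero of the $G_j$ and $B>M^{C_0^s}$, then $(1,0,\dots,0)$ is not in the span of the vectors $\nabla G_j(B,\mathbf x)$.*

*Proof.* Suppose that it is in the span. With new variables $W_1,\dots,W_{s+1}$, let $f$ be the sum of the squares of the $G_j$ and of the components of
$$\sum_jW_j\nabla G_j-(1,0,\dots,0).$$
Then $f$ is an integer polynomial in $T$ and the $m=2s+1$ variables $\mathbf Y=(\mathbf X,\mathbf W)$. It has degree at most $2d+2$ in $\mathbf Y$ and length at most $20s^3d^2M^2$. By assumption, $f(B,\cdot)$ has a real zero.

If $t$ is real and transcendental, then $f(t,\cdot)$ has no real zero. Indeed, suppose that $\mathbf y$ is one, and extend the derivation $t\,d/dt$ of $\mathbf Q(t)$ to a derivation $\delta$ of $\mathbf Q(t,\mathbf y)$. Applying $\delta$ to $G_j(t,y_1,\dots,y_s)=0$ shows that $(1,\delta y_1,\dots,\delta y_s)$ is orthogonal to every $\nabla G_j(t,y_1,\dots,y_s)$. It is then orthogonal to $(1,0,\dots,0)$, which is absurd.

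Put $k=2d+4$ and, for $\tau\ge0$,
$$F=Y_1^k+\dots+Y_m^k+k\tau f,\qquad \mu(t,\tau)=\min_{\mathbf y\in\mathbf R^m}F(t,\tau,\mathbf y).$$
We first find an algebraic equation for $\mu$. A minimizing point $\mathbf y$ satisfies
$$Y_i^{k-1}=-\tau\,\partial f/\partial Y_i\qquad(1\le i\le m), \tag{4.1}$$
and the right-hand sides have degree less than $k-1$ in $\mathbf Y$.

Call a monomial $\mathbf Y^\alpha$ *reduced* if all its exponents are at most $k-2$. Start from $F\mathbf Y^\alpha$ with $\mathbf Y^\alpha$ reduced, apply (4.1) once to every non-reduced monomial, and repeat. Each round lowers the largest degree of a non-reduced monomial and multiplies the length by at most $k|f|_1$. After at most $(m+1)k$ rounds we reach a combination $\sum_\beta J_{\alpha\beta}\mathbf Y^\beta$ of reduced monomials, with $J_{\alpha\beta}\in\mathbf Z[T,\tau]$.

The values of the reduced monomials at $\mathbf y$, which include $1$, thus form an eigenvector of $J(t,\tau)$ with eigenvalue $\mu(t,\tau)$. So the non-zero integer polynomial $\chi(T,\tau,Z)=\det(ZI-J)$ satisfies $\chi(t,\tau,\mu(t,\tau))=0$. Moreover, for a suitable $C_0$,
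$$|\chi|_1\le\Big(1+(m+k|f|_1)(k|f|_1)^{(m+1)k}\Big)^{k^m}\le M^{C_0^s}.$$

The function $\mu$ is continuous in $t$, and $\mu(B,\tau)$ is bounded by some $z_0$ independent of $\tau$. For transcendental $t$ we have $\mu(t,\tau)\to\infty$ as $\tau\to\infty$, since $f(t,\cdot)$ has a positive minimum on every compact set. Fix $z>z_0$. The transcendental numbers being dense, the intermediate value theorem gives $t_j\to B$ and $\tau_j\to\infty$ with $\mu(t_j,\tau_j)=z$.

It follows that $\chi_0(B,z)=0$, where $\chi_0(T,Z)$ is the leading coefficient of $\chi$ with respect to $\tau$. This holds for every $z>z_0$, so $B$ is a root of every coefficient of $\chi_0$ with respect to $Z$. A root of a non-zero integer polynomial is bounded by its length. Hence $B\le M^{C_0^s}$, a contradiction. ∎

## 5. Differentiating an expansion

Let $r,s,\omega,h$ be positive integers, and put $N=\omega^{5s}h$. We consider representations
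$$\xi=\sum_{n\ge0}L_n(\mathbf x)\,b^{-n} \tag{5.1}$$
subject to three conditions.

(i) The coordinates of $\mathbf x\in\mathbf Q^s$ satisfy $|x_i|\le b$ and have a common denominator $q\le b^h$.

(ii) Each $L_n$ is a linear form in $X_1,\dots,X_s$ with integer coefficients and $|L_n|_1\le b$.

(iii) There is a set $\mathcal G$ of at most $r$ positive integers such that every element of $S=\{n\le N:L_n\ne0\}$ is a sum of at most $\omega^{6s}$ elements of $\mathcal G$. Repetitions and the empty sum are allowed.

**Proposition 5.1.** *There is an effective constant $C=C(\xi,b)$ with the following property. Suppose that (5.1) and (i)–(iii) hold, and that*
$$\omega\ge C^s,\qquad h\ge\omega^{30rs}. \tag{5.2}$$
*Then there are integers $u,H,v_0$ and a vector $\mathbf v\in\mathbf Z^s$, with*
$$\sqrt h\le u\le h/\omega,\qquad h\le H\le N/\omega,\qquad 1\le v_0\le b^H/N,\qquad q\mid v_0,$$
*for which the following holds. If $e_n$ denotes an integer nearest to $n/u$, then*
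$$|n-e_nu|<u/4\qquad(n\in S), \tag{5.3}$$
*and the integers $z_n=L_n(\mathbf v)-v_0e_nL_n(\mathbf x)$, $0\le n\le N$, satisfy*
$$|z_n|\le b^H,\qquad\Big|\sum_{n=0}^Nz_nb^{-n}\Big|\le b^{-\omega H}. \tag{5.4}$$

*Proof.* We take $C$ large enough for the estimates below. In particular, $\omega$ and $h$ are large, and $R=(s+1)^d$ satisfies $30R\le\omega$. By (5.2), we have $\omega\le h^{1/30}$ and $N\le h^{7/6}$.

*Step 1: a new base.* By Dirichlet's theorem, there is a positive integer $\nu\le\omega^{8rs}$ with $\|\nu\omega g/h\|\le\omega^{-8s}$ for all $g\in\mathcal G$. Put
$$u'=\frac h{\nu\omega},\qquad u=[u'],\qquad w=[u/\omega],\qquad B=b^u.$$
Then $h^{7/10}\le u'\le h/\omega$ and $w\ge u'/\omega-2\ge h^{2/3}-2$. For $n\in S$, condition (iii) gives an integer $e$ with $|n/u'-e|\le\omega^{-2}$, and $0\le e\le N/u'+1\le\sqrt h$. Hence
$$|n-eu|\le u'\omega^{-2}+\sqrt h\le w<u/4.$$
So $e=e_n$, and (5.3) holds. Note also that $N\le b^w$, and that each factor $b^{O(w)}$ below is smaller than $B$, because $u\ge\omega w$.

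Let $A$ be the minimal polynomial of $\xi$ over $\mathbf Z$. Put $P=(B,\mathbf x)$ and
$$\Phi(T,\mathbf X)=\sum_{n\in S}b^{e_nu-n}L_n(\mathbf X)\,T^{-e_n},\qquad \Psi=b^{dw}A(\Phi).$$
Then $\Psi\in\mathbf Z[T^{-1},\mathbf X]$ has length at most $b^{O(w)}$, degree at most $dN$ in $T^{-1}$, and degree at most $d$ in $\mathbf X$. In particular, it involves at most $R$ monomials in $\mathbf X$. Since $\Phi(P)=\xi+O(b^{-N})$ and $\xi$ is a simple root of $A$,
$$|\Psi(P)|\le b^{O(w)-N},\qquad b^{dw}|A'(\Phi(P))|\ge1. \tag{5.5}$$

*Step 2: exact relations.* Let $k$ be an integer with
$$dh\le ku\le N/(3R). \tag{5.6}$$
We choose a non-zero $Q\in\mathbf Z[T]$ of degree less than $2Rk$ such that $Q\Psi$ has no terms in $T^{-1},\dots,T^{-k}$. This imposes at most $Rk$ linear conditions, so Siegel's lemma allows $|Q|_1\le b^{O(w)}<B$. In particular, $Q(B)$ is a non-zero integer. Write
$$Q\Psi=G+E,\qquad G\in\mathbf Z[T,\mathbf X],\quad E\in T^{-k-1}\mathbf Z[T^{-1},\mathbf X].$$
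The polynomials $G,E$ and the components of $\nabla Q,\nabla G,\nabla E$ have length at most $b^{O(w)}$. By (5.5) and $b^{-N}\le B^{-3Rk}$, the values at $P$ of
$$Q\Psi,\qquad \Psi\nabla Q,\qquad E,\qquad\nabla E$$
are all bounded by $b^{O(w)}B^{-k-1}$.

Hence $|G(P)|<B^{-k}\le q^{-d}$. Since $q^dG(P)$ is an integer, we obtain
$$G(P)=0.$$
Further, the identity $\nabla G=Q\nabla\Psi+\Psi\nabla Q-\nabla E$ gives
$$|\nabla G(P)-\gamma\nabla\Phi(P)|_1\le B^{-k},\qquad \gamma=Q(B)\,b^{dw}A'(\Phi(P)), \tag{5.7}$$
and $|\gamma|\ge1$ by (5.5). Finally, $q^d\nabla G(P)$ is an integer vector of length at most $B^kb^{O(w)}B^{2Rk-1}\le B^{3Rk}$.

*Step 3: a common tangent vector.* Choose an integer $D$ with $h\le Du\le2h$. The numbers
$$k_j=2\omega^{2j}D\qquad(1\le j\le s+1)$$
satisfy (5.6). Let $G_j$ be the corresponding polynomials, and put $\mathbf g_j=q^d\nabla G_j(P)$.

Since $B\ge b^{C^sw}$, Lemma 4.1 applies with $M=b^{O(w)}$. So $(1,0,\dots,0)$ is not in the span of $\mathbf g_1,\dots,\mathbf g_{s+1}$, and these vectors are linearly dependent. Let $j\ge1$ be the least index for which $\mathbf g_j$ lies in the span of its predecessors, and put
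$$H=\omega^{2j-1}Du.$$
Then $\omega h\le H\le N/\omega$ and $k_ju=2\omega H$.

The vectors $\mathbf g_1,\dots,\mathbf g_{j-1}$ are independent and do not have $(1,0,\dots,0)$ in their span. They therefore remain independent when their first coordinates are deleted. Cramer's rule gives an integer vector orthogonal to them, with positive first coordinate and entries bounded by $\prod_{i<j}|\mathbf g_i|_1$. (For $j=1$, take $(1,0,\dots,0)$.) Let $(v_0,\mathbf v)$ be $q$ times this vector. Its entries are bounded by
$$qB^{3R(k_1+\dots+k_{j-1})}\le b^{h+12RH/\omega}\le b^{H/2}.$$
As $N\le b^w\le b^{H/\omega}$, the stated bounds for $v_0$ and $z_n$ follow.

By the choice of $j$, the vector $(v_0,\mathbf v)$ is also orthogonal to $\mathbf g_j$. Thus (5.7), with $k=k_j$, yields
$$|(v_0,\mathbf v)\cdot\nabla\Phi(P)|\le b^{H/2}B^{-k_j}\le b^{-\omega H}.$$
The scalar product on the left is exactly $\sum_{n\le N}z_nb^{-n}$. ∎

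## 6. Three lemmas for the proof of Theorem 2.1

The first lemma produces a representation (5.1). It starts from the standard description of $p(\ell+1)-p(\ell)$ by right extensions of blocks; see Cassaigne [6].

**Lemma 6.1.** *Let $K\ge1$ and $m\ge2$ be integers with $p(n)\le Kn$ for $m\le n\le2m$. Then there are an integer $\ell\in[m,2m)$, a set of fewer than $2K$ blocks of length $\ell+1$, called exceptional, and a representation (5.1) satisfying (i) and (ii) with $s=2K$ and $h=2K\ell$, such that:*

(a) *for $n\ge1$, the form $L_n$ depends only on $V_n=a_n\ldots a_{n+\ell}$, and is zero unless $V_n$ is exceptional;*

(b) *two occurrences of the same exceptional block are more than $\ell/2$ apart.*

*Proof.* Since $p(2m)-p(m)<2Km$, some $\ell\in[m,2m)$ has $p(\ell+1)-p(\ell)<2K$. For each block $U$ of length $\ell$, consider the blocks of length $\ell+1$ beginning with $U$, and choose one whose least period is smallest. Call it the *ordinary extension* of $U$. The remaining $p(\ell+1)-p(\ell)$ blocks of length $\ell+1$ are the exceptional ones.

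Let $U=t_1\ldots t_\ell$, and suppose that a block $U\alpha$ has a period $\pi\le\ell/2$. Then the ordinary extension $U\alpha'$ has a period $\pi'\le\pi$, and
$$\alpha=t_{\ell+1-\pi}=t_{\ell+1-\pi-\pi'}=t_{\ell+1-\pi'}=\alpha'.$$
So $U\alpha$ is ordinary. This proves (b).

Let $\sigma U$ be the ordinary extension of $U$ with its first letter removed. Let $\rho(U)\in[0,1]$ be the number whose $b$-ary digits are the first letters of $U,\sigma U,\sigma^2U,\dots$ Then
$$b\rho(U)-\rho(\sigma U)=\text{the first letter of }U. \tag{6.1}$$
This is an integer linear system in $p(\ell)$ unknowns, with a strictly diagonally dominant matrix. Its determinant is therefore non-zero, and has absolute value at most $(b+1)^{p(\ell)}\le b^h$. Hence the $\rho(U)$ are rational, with a common denominator at most $b^h$.

Put $U_n=a_{n+1}\ldots a_{n+\ell}$. By telescoping,
$$\xi=\rho(U_0)+\sum_{n\ge1}\big(a_n+\rho(U_n)-b\rho(U_{n-1})\big)b^{-n}.$$
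The coefficient of $b^{-n}$ lies in $[-b,b]$ and depends only on $V_n$. By (6.1), it vanishes when $V_n$ is ordinary. Take as coordinates of $\mathbf x$ the number $\rho(U_0)$ and the coefficients attached to the exceptional blocks, padded with zeros. Each $L_n$ is then the corresponding variable, or zero. ∎

The second lemma will give condition (iii).

**Lemma 6.2.** *Let $V$ be a block of length $\ell+1$, and let $y\ge\ell/2$ be a positive integer. The distances between consecutive occurrences of $V$ take at most $1+p(5y)/y$ values in $[y,2y)$.*

*Proof.* For each such value $g$, choose consecutive occurrences starting at $n$ and $n+g$. At most one of the chosen pairs has $n<y$; discard it. For the others, consider the blocks of length $5y$ starting at $n-i$, where $0\le i<y$. In such a block, $i$ is the last offset below $y$ at which $V$ starts, and $i+g$ is the next offset at which it starts. So the block determines $(g,i)$, and there are at most $p(5y)$ such pairs. ∎

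The third lemma finds a repetition at a position where $b^i\xi$ has no very good rational approximation.

**Lemma 6.3.** *There is an effective integer $C_1=C_1(\xi,b)\ge2$ with the following property. If $K\ge1$ and $H\ge2$ are integers with $p(6H)\le6KH$, then there are positive integers $i<j\le C_1^KH$ such that $a_{i+1}\ldots a_{i+6H}=a_{j+1}\ldots a_{j+6H}$ and*
$$\|\Lambda b^i\xi\|>b^{-3H}\qquad\text{for all integers }1\le\Lambda\le b^H. \tag{6.2}$$

*Proof.* Call $i$ *good* if it satisfies (6.2). We claim that, for some integer $c=c(\xi,b)\ge2$ and every integer $y\ge H$, the interval $[y,cy)$ contains at least $H-1$ good integers.

This is clear if all integers in $[y,y+H)$ are good. Otherwise $\theta=\|\Lambda_0b^n\xi\|\le b^{-3H}$ for some $n\in[y,2y)$ and some positive integer $\Lambda_0\le b^H$. By Liouville's inequality, $\theta\gg b^{-3dy}$. Hence the $H-1$ integers $k$ with
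$$b^{-2H}<b^k\theta\le b^{-H-1}$$
are positive and $O(y)$. For such $k$ and $1\le\Lambda\le b^H$, we have $\Lambda b^k\theta\le1/2$, and so
$$\Lambda_0\|\Lambda b^{n+k}\xi\|\ge\|\Lambda_0\Lambda b^{n+k}\xi\|=\Lambda b^k\theta>b^{-2H}.$$
Thus $n+k$ is good, which proves the claim.

Consequently $[H,c^{13K}H)$ contains at least $13K(H-1)>p(6H)$ good integers. Two of them are followed by the same block of length $6H$. Take $C_1=c^{13}$. ∎

## 7. Completion of the proof of Theorem 2.1

Let $m$ be large, and put $K=[\kappa(\log m)^{1/6}]$, where $\kappa=\kappa(\xi,b)\in(0,1)$ will be fixed shortly. It suffices to derive a contradiction from
$$p(n)\le Kn\qquad(m\le n\le m^2).$$
Take the representation given by Lemma 6.1, with $s=2K$ and $h=2K\ell$. Put $\omega=C_2^K$, where $C_2\ge\max(C^2,6C_1)$ is a fixed integer. Then
$$\omega\ge\max(C^s,\ C_1^K+5,\ 4K).$$
Moreover, $N=\omega^{5s}h=m\exp(O(K^2))$, so $6N\le m^2$.

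We first check (iii). Let $\mathcal G$ consist of the first position of each exceptional block, together with the distances not exceeding $N$ between its consecutive occurrences. By (b), these distances are covered by $O(K^2)$ intervals $[y,2y)$, with integers $y\in[\ell/2,N]$. By Lemma 6.2, each block contributes at most $5K+1$ distances to each interval. So we may take $r=O(K^4)$. Again by (b), each element of $S$ is a sum of at most $1+2N/\ell\le\omega^{6s}$ elements of $\mathcal G$.

Now $\omega^{30rs}=\exp(O(K^6))$, with an implied constant independent of $\kappa$. We fix $\kappa$ so small that this is at most $m$. Then (5.2) holds, and Proposition 5.1 provides $u,H,v_0$ and the integers $z_n$.

Since $m\le6H\le m^2$, Lemma 6.3 applies to this $H$ and gives $i<j\le(\omega-5)H$. Multiplying the sum in (5.4) by $b^i$ or $b^j$, we find
$$\Big\|\sum_{k=1}^{5H}z_{n+k}b^{-k}\Big\|\le2b^{-4H}\qquad(n=i,\,j). \tag{7.1}$$

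Let $e$ be a positive integer as close as possible to $(j-i)/u$, and put $\Lambda=ev_0$. Then $1\le\Lambda\le b^H$ and $q\mid\Lambda$. We claim that
$$z_{i+k}-z_{j+k}=\Lambda L_{i+k}(\mathbf x)\qquad(1\le k\le5H). \tag{7.2}$$
Indeed, $\ell\le H$ gives $V_{i+k}=V_{j+k}$, and so $L_{i+k}=L_{j+k}$. If this form is zero, both sides of (7.2) vanish. Otherwise (b) gives $j-i>\ell/2\ge h/\omega\ge u$, and (5.3) gives
$$\Big|e_{j+k}-e_{i+k}-\frac{j-i}u\Big|<\frac12.$$
Thus $e_{j+k}-e_{i+k}=e$, and (7.2) follows from the definition of $z_n$.

Finally, multiply (5.1) by $\Lambda b^i$. The terms with $n\le i$ are integers, and those with $n>i+5H$ contribute at most $b^{2-4H}$ in absolute value. By (7.1) and (7.2), the sum of the remaining terms is within $4b^{-4H}$ of an integer. Hence
$$\|\Lambda b^i\xi\|\le(4+b^2)b^{-4H}<b^{-3H},$$
contrary to (6.2). ∎

## 8. Proof of Theorem 3.1

We show that digit changes are frequent in every sufficiently long range.

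**Lemma 8.1.** *Let $h$ be an integer exceeding an effective bound depending only on $\xi$ and $b$. Put $\omega=[\log h]$ and $r=[\log h/(60\log\omega)]$. Then $[h,\omega^{10}h]$ contains more than $r$ digit changes.*

*Proof.* Suppose not. With $a_0=0$ and $\Delta_n=a_{n+1}-a_n$, we have
$$(b-1)\xi=\sum_{n\ge0}\Delta_nb^{-n}. \tag{8.1}$$
This gives a representation (5.1) with $s=2$ and
$$x_1=\frac1{b-1}\sum_{n<h}\Delta_nb^{-n},\qquad x_2=\frac1{b-1}.$$
The forms are $L_0=X_1$, $L_n=0$ for $0<n<h$, and $L_n=\Delta_nX_2$ for $n\ge h$. Here $N=\omega^{10}h$, and we take for $\mathcal G$ the set of digit changes in $[h,N]$. Conditions (i)–(iii) and (5.2) hold. Proposition 5.1 gives, for some rational number $\beta$,
$$z_n=v_0x_2(\beta-e_n)\Delta_n\qquad(h\le n\le N).$$

By (8.1) and Liouville's inequality, there is an integer $c=c(\xi,b)\ge2$ such that $(y,cy]$ contains a digit change for every integer $y\ge1$. Put $y_i=2(r+1)(2c)^iH$ for $i=0,1,2$. Since $r=o(\omega)$, we have $2y_2\le\omega H\le N$.

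Each interval $(y_i,2y_i]$ contains $r+1$ disjoint subintervals of length $2H$ with integer endpoints. One of them, say $(m_i,m_i+2H]$, contains no digit change. By (5.4), the integer $\sum_{n\le m_i}z_nb^{m_i-n}$ has absolute value at most $b^{-2H}+b^{-H}$, so it is zero. Subtracting the resulting relations gives
$$\sum_{m_i<n\le m_{i+1}}(\beta-e_n)\Delta_nb^{-n}=0\qquad(i=0,1). \tag{8.2}$$
Each of these two ranges contains $(2y_i,2cy_i]$, and hence a digit change.

Consider one of the ranges. Let $e$ be the least value of $e_n$ at its digit changes, and let $n^*$ be its last digit change with $e_n=e$. Since $b\nmid\Delta_{n^*}$, the terms of (8.2) with $e_n=e$ have a sum of absolute value at least $|\beta-e|b^{-n^*}$. By (5.3), the other digit changes in the range exceed $n^*+u/2$. Therefore
$$|\beta-e|\le(|\beta-e|+N)\,b^{1-u/2}.$$
As $u\ge\sqrt h$ and $N\le h^2$, this forces $|\beta-e|<1/2$.

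The two ranges thus give the same integer $e$. This contradicts (5.3), because their digit changes are separated by more than $2H>u$. ∎

Now let $n$ be large, and put $J=[(\log n)^{10}]+1$ and $h_i=([\sqrt n]+1)J^i$ for $i\ge0$. The number of intervals $[h_i,h_{i+1})$ contained in $[1,n]$ is
$$\Big(\frac1{20}+o(1)\Big)\frac{\log n}{\log\log n}.$$
By Lemma 8.1, each contains at least $\log n/(120\log\log n)$ digit changes. Theorem 3.1 follows. ∎

## 9. Final remarks

The proofs in [5, 13, 14] take one repetition from each of many scales and count the resulting approximations with the Quantitative Subspace Theorem. We use instead that low complexity describes a whole long prefix by a few rational numbers. This is why a one-variable multiplier $Q$ and first derivatives suffice, and why Roth's lemma, successive minima and $p$-adic absolute values do not appear.

The argument gives all of (1.1) and (1.2). It does not reach Stephan's exponents for the block complexity, and it does not recover the statement of [1] that $p(n)/n\to\infty$ along all integers.

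Besides the ideas from [6] and [10] credited above, two others have precedents. Substituting a digit expansion into the minimal polynomial is the starting point of Bailey, Borwein, Crandall and Pomerance [4]. Passing from Padé approximation to exact relations, as in Step 2 of Section 5, is in the spirit of Runge's method. It also recalls the lifting theorems of Mahler's method, through which Philippon [12] and Adamczewski and Faverjon [2, 3] treat automatic numbers without the Subspace Theorem. Those theorems require a functional equation, whereas Proposition 5.1 does not.
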